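\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The range of discrete unique continuation]{The range of discrete unique continuation for Schr\"odinger equations with Gevrey potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the one-dimensional Schr\"odinger equation with a real potential of Gevrey order $\sigma$ in space and $s$ in time, and solutions that vanish at $\pm n^\alpha$ at time $0$ and at $\pm n^\beta$ at time $1$, where $\alpha+\beta<1$. For $\sigma\ge1$ we prove that these zeros force the solution to vanish, for every such potential, if and only if
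\[
\min\{\sigma,\tfrac s2\}\big(\min\{1,\tfrac{\alpha}{1-\alpha}\}+\min\{1,\tfrac{\beta}{1-\beta}\}\big)<1 .
\]
In particular, uniqueness holds in the whole triangle $\alpha+\beta<1$ if the potential is independent of time or analytic in time. Without regularity in time, the range found by Jensen, Pilod and Ramos is optimal for $\sigma\ge1$, while for $\sigma<1$ its boundary curve can be added. No decay of the potential is needed.
\end{abstract}

\maketitle

\section{Introduction}

A quantum particle may move in a static environment, such as a crystal, or in one that an experimenter changes in time. This paper shows that the difference matters when one tries to recognize the zero state from discrete measurements. We study the equation
\begin{equation}\label{SP}
\partial_tu=i\big(\partial_x^2u+V(x,t)u\big)\quad\text{in }\R\times[0,1],
\end{equation}
with $V$ real-valued. Writing $u_0=u(\cdot,0)$ and $u_1=u(\cdot,1)$, we ask for which $\alpha,\beta\in(0,1)$ the condition
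\begin{equation}\label{zeros}
u_0(\pm n^\alpha)=u_1(\pm n^\beta)=0\qquad\text{for all integers }n\ge1
\end{equation}
implies $u\equiv0$.

For $V=0$ this is a question on Fourier uniqueness pairs, a subject started by the interpolation formula of Radchenko and Viazovska \cite{RV}. Ramos and Sousa \cite{RS} obtained uniqueness in a part of the triangle $\alpha+\beta<1$. Kulikov, Nazarov and Sodin \cite{KNS} obtained it in the whole triangle, and their results also show that it fails when $\alpha+\beta>1$.

In the presence of a potential, Kehle and Ramos \cite{KR} treated logarithmically spaced zeros, and Jensen, Pilod and Ramos \cite{JPR} were the first to reach powers of integers. To state their result we introduce some notation. For $0\le\sigma<\infty$ and $1\le s<\infty$, we write $V\in G^{\sigma,s}$ if $V$ is real-valued and, for some $A\ge1$,
\begin{equation}\label{gevrey}
\|\partial_x^j\partial_t^lV\|_{L^\infty(\R\times[0,1])}\le A^{j+l+1}(j!)^\sigma(l!)^s\qquad\text{for all }j,l\ge0 .
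\end{equation}
We write $V\in G^{\sigma,\infty}$ if \eqref{gevrey} is required only for $l=0$. We also set
\[
\Theta=\min\Big\{1,\frac\alpha{1-\alpha}\Big\}+\min\Big\{1,\frac\beta{1-\beta}\Big\}.
\]
Note that $\Theta<2$ whenever $\alpha+\beta<1$. Theorem 1.1 of \cite{JPR} gives uniqueness for $u_0\in H^1\cap L^2(x^2dx)$ when
\begin{equation}\label{JPRrange}
V\in G^{\sigma,\infty},\qquad\lim_{R\to\infty}\int_0^1\sup_{|x|>R}|V|\,dt=0,\qquad\max\{1,\sigma\}\,\Theta<1 .
\end{equation}
This forces $\alpha,\beta<\frac12$, and on the diagonal it forces $\alpha=\beta<\frac13$. It is natural to ask whether the whole triangle can be reached. The answer depends on the regularity of $V$ in \emph{time}.

\begin{theorem}\label{thm:UC}
Let $\alpha+\beta<1$ and $V\in G^{\sigma,s}$, with $0\le\sigma<\infty$ and $1\le s\le\infty$. Let $u\in C([0,1]:H^1(\R))$ satisfy \eqref{SP} and \eqref{zeros}. Then $u\equiv0$ in each of the following cases:
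\begin{itemize}
\item[(i)] $\sigma\ge1$ and $\sigma\Theta<1$;
\item[(ii)] $\sigma<1$ and $\Theta\le1$;
\item[(iii)] $s\Theta<2$.
\end{itemize}
\end{theorem}

Cases (i) and (ii) remove the decay hypothesis from \eqref{JPRrange}, and (ii) adds the curve $\Theta=1$. The main new case is (iii). For $s=1$ it reads as follows.

\begin{corollary}
Let $V\in G^{\sigma,1}$ for some $\sigma$; for instance, let $V=V(x)$ be uniformly Gevrey of any order. Then \eqref{zeros} implies $u\equiv0$ for all $\alpha+\beta<1$.
\end{corollary}

This covers $V=(1+x^2)^{-1}$, compactly supported Gevrey potentials, and $V=\cos x$. Our second result shows that (i) and (iii) cannot be improved, even at the endpoint and even for rapidly decaying potentials.

\begin{theorem}\label{thm:NU}
Let $\alpha+\beta<1$, $\sigma\ge1$, $\sigma\Theta\ge1$ and $s\Theta\ge2$. Then there exist $V\in G^{\sigma,s}$ and $u\not\equiv0$, both in $C^\infty([0,1]:\cS(\R))$, satisfying \eqref{SP} and \eqref{zeros}. In addition, $u(0,t)=0$ for all $t$.
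\end{theorem}

\begin{corollary}
Let $\alpha+\beta<1$, $1\le\sigma<\infty$ and $1\le s\le\infty$. Then \eqref{zeros} implies $u\equiv0$ for every $V\in G^{\sigma,s}$ if and only if $\min\{\sigma,s/2\}\,\Theta<1$.
\end{corollary}

Thus, under the hypotheses of \cite{JPR}, uniqueness in the whole triangle is false. For example, at $\alpha=\beta=\frac13$ uniqueness holds for all potentials with $\sigma<1$, but it fails for a potential that is analytic in $x$.

\begin{remark}
Two questions are left open. Inside the triangle, we do not decide the case $\sigma<1$, $\Theta>1$, $s\Theta\ge2$, because our counterexamples are at best analytic in a strip. We also do not treat the line $\alpha+\beta=1$.
\end{remark}

\subsection*{Strategy of the proof}
We keep the general scheme of \cite{KNS,JPR}: the solution lies in the Schwartz class, the zeros bound the growth of its moments at the two times, and an uncertainty principle concludes. In \cite{JPR} the last step is the Morgan principle of Escauriaza, Kenig, Ponce and Vega \cite{EKPV11}, which is where the decay of $V$ enters. We replace it by the following statement, proved by the logarithmic convexity method of \cite{EKPV08}.

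\begin{theorem}\label{thm:UP}
Let $V\in L^\infty([0,1]:C_b^\infty(\R))$ be real-valued, let $u\in C([0,1]:\cS(\R))$ solve \eqref{SP}, and let $0<\theta<1$. If, as $m\to\infty$,
\[
\|x^mu_0\|_{L^2}^{1/m}=o(m^\theta)\qquad\text{and}\qquad\|x^mu_1\|_{L^2}^{1/m}=o(m^{1-\theta}),
\]
then $u\equiv0$.
\end{theorem}

In case (iii) we propagate $\partial_t^ku$ in place of powers of $x+2it\partial_x$. One time derivative is worth two space derivatives, which explains the exponent $s/2$. To return to spatial information, we use that $t\mapsto\|x^mu(t)\|_{L^2}^{1/m}$ is almost convex, uniformly in $m$, and we prove a weighted Bernstein inequality for solutions. When $\beta\ge\frac12$, the zeros of $u_1$ are no denser than the oscillations of $e^{ix^2/4}$, so this inequality has to be applied after a pseudo-conformal transformation.

For Theorem \ref{thm:NU}, we first construct a free solution that has the required zeros on the positive half-line. As in the non-uniqueness theorem of \cite{KNS}, this is done by inverting an approximate interpolation scheme. We then glue this solution to its mirror image. The potential is kept real by means of the continuity equation, a classical device that Fu and Sun \cite{FS} recently used at the endpoint of Hardy's uncertainty principle. The gluing is explicit, and it preserves analyticity in $x$.

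\medskip
Section \ref{sec:prelim} collects preliminary material. In Section \ref{sec:S} we show that the solution is a Schwartz function, and in Section \ref{sec:UP} we prove Theorem \ref{thm:UP}. Cases (i) and (ii) of Theorem \ref{thm:UC} are proved in Section \ref{sec:space}, and case (iii) in Section \ref{sec:time}. Section \ref{sec:NU} contains the proof of Theorem \ref{thm:NU}.

\subsection*{Notation}
We write $\|\cdot\|$ for the norm of $L^2(\R)$, $\langle x\rangle=(1+x^2)^{1/2}$, and $\widehat f(\xi)=\int f(x)e^{-ix\xi}dx$. The constants $c,C$ may depend on $\alpha,\beta,V,u$, but never on the indices $m,k,j$. We set
\[
a=\tfrac1\alpha-1,\qquad b=\tfrac1\beta-1,\qquad\bar a=\max\{a,1\},\qquad\bar b=\max\{b,1\}.
\]
Then $\Theta=1/\bar a+1/\bar b$, and $\alpha+\beta<1$ means $ab>1$. The symmetry $u\mapsto\overline{u(x,1-t)}$ exchanges the two times, so we assume $a\ge b$. In particular $a>1$.

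A \emph{normalized solution with potential $W$} is a solution of $ig_t+g_{xx}+Wg=0$, with $W$ real, that is continuous in $t$ with values in $\cS(\R)$ and has $\|g(t)\|=1$. If $\|f\|=1$, the moment $M_\theta(f)=\||x|^\theta f\|^{1/\theta}$ is nondecreasing in $\theta>0$, by H\"older's inequality. For a normalized solution $u$ of \eqref{SP} we write $X_\theta(t)=M_\theta(u(t))$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gevrey spaces}
We use three standard facts.

(a) If $\sigma,s\ge1$, the complex functions satisfying \eqref{gevrey} on $I\times[0,1]$, where $I$ is an interval, form an algebra. It is stable under differentiation, and under composition with functions holomorphic near the closure of the range. See \cite[Chapter 1]{Rod}.

(b) For $R>0$ and $m\ge1$ there is $\chi\in C_c^\infty(-R,R)$ with $0\le\chi\le1$, $\chi=1$ on $[-R/2,R/2]$, and
\begin{equation}\label{cutoff}
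|\chi^{(j)}|\le(Cm/R)^j\qquad\text{for }j\le m.
\end{equation}
See \cite[Section 1.4]{Hor}.

(c) Let $\cS(p,q)$ be the set of $f$ with $|f(x)|\le Ce^{-c|x|^p}$ and $|\widehat f(\xi)|\le Ce^{-c|\xi|^q}$ for some $c,C>0$. By \cite{CCK}, this is the Gelfand--Shilov space $S^{1/q}_{1/p}\subset\cS(\R)$. It is an algebra, stable under conjugation, translation, modulation, differentiation and multiplication by $x$. It is nontrivial if $p,q>1$ and $\frac1p+\frac1q=1$. For $p\le2$, the space $\cS(p,p)$ is stable under multiplication by $e^{itx^2}$, $t\in\R$, and hence under the free flow. See \cite[Chapter IV]{GS}.

\begin{lemma}\label{lem:ext}
Let $V\in G^{\sigma,s}$ with $s<\infty$, and let $\eps>0$. Then $V$ extends to a real function in $C_b^\infty(\R^2)$ that vanishes for $t\notin(-1,2)$ and satisfies $\|\partial_t^nV(\cdot,t)\|_{W^{2,\infty}}\le C^{n+1}(n!)^{s+\eps}$ for all $n$ and $t$.
\end{lemma}

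\begin{proof}
Let $\zeta\in C_c^\infty(-1,1)$ be real, of Gevrey order $1+\eps$, and equal to $1$ near $0$. Set $\nu_l=4A(l+1)^{s-1}$ and, for $t<0$,
\[
V(x,t)=\sum_{l\ge0}\zeta(\nu_lt)\frac{t^l}{l!}\partial_t^lV(x,0).
\]
We use the Leibniz rule together with $l!/(l-i)!\le2^li!$ and $(l!)^{s-1}\le(\nu_l/4A)^l$. They show that $\partial_x^j\partial_t^n$ of the $l$-th term is at most $A^{j+1}(j!)^\sigma C^{n+1}(n!)^{1+\eps}\nu_l^n2^{-l}$. Moreover $\sum_l\nu_l^n2^{-l}\le C^{n+1}(n!)^{s-1}$, and all derivatives match at $t=0$. The extension to $t>1$ is defined in the same way.
\end{proof}

\subsection{The operator $\Gamma_t$ and the Appell transformation}
The operator $\Gamma_t=x+2it\partial_x=e^{it\partial_x^2}xe^{-it\partial_x^2}$ commutes with $i\partial_t+\partial_x^2$, and $[\Gamma_t,V]=2itV_x$. Hence, if $V\in L^\infty([0,1]:C_b^\infty)$ is real and $u$ is a Schwartz solution of \eqref{SP}, then
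\begin{equation}\label{GammaEE}
\frac d{dt}\|\Gamma_t^mu\|\le\sum_{j=1}^m\binom mj2^j\|\partial_x^jV\|_{L^\infty}\|\Gamma_t^{m-j}u\|,\qquad0\le t\le1 .
\end{equation}
Also $\|\Gamma_1^mu_1\|=2^m\|\partial_x^m(e^{-ix^2/4}u_1)\|$. For such $V$, the flow of \eqref{SP} is unitary on $L^2$ and preserves both $\cS(\R)$ and $H^1\cap L^2(x^2dx)$; see \cite[Section 3]{JPR}.

Let $\ell(t)>0$ be affine and let $\tau'(t)=\ell(t)^{-2}$. A direct computation shows that the formula
\begin{equation}\label{Appell}
u(x,t)=\ell^{-1/2}e^{i\ell'x^2/4\ell}g(x/\ell,\tau)
\end{equation}
turns a normalized solution $u$ with potential $V$ into a normalized solution $g(y,\tau)$ with potential $W=\ell^2V(\ell y,t)$.

\subsection{The virial identity}
Let $iG_t+G_{xx}+WG=F$ with $W$ real, let $w(x)$ be a real weight, and set $\mathcal J=2\im\int w'\overline GG_x$. Integration by parts gives
\begin{align}
\frac d{dt}\int w|G|^2&=\mathcal J+2\im\int w\overline GF,\label{vir1}\\
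\mathcal J'&=4\int w''|G_x|^2-\int w''''|G|^2+2\int w'W_x|G|^2-2\re\int\overline G(2w'F_x+w''F).\label{vir2}
\end{align}
We also note that, for $f\in\cS(\R)$ and $m\ge2$,
\begin{equation}\label{hardy}
\|(x^{m-1}f)'\|^2=\|x^{m-1}f'\|^2-(m-1)(m-2)\|x^{m-2}f\|^2 .
\end{equation}

\begin{lemma}\label{lem:convex}
Let $g$ be a normalized solution with potential $W$, let $m\ge2$ be an integer, and let $X(t)=M_m(g(t))$. Then
\[
|X'|\le2X^{1-m}\|x^{m-1}g_x\|\qquad\text{and}\qquad X''\ge-4m^2X^{-3}-2\|W_x(t)\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
Let $h=X^{2m}$ and $f=x^{m-1}g$. By \eqref{vir1}--\eqref{hardy}, we have $h'=4m\im\int x\overline ff_x$ and
\[
h''=8m(2m-1)\|f_x\|^2-4m(2m-1)(m-1)\|x^{m-2}g\|^2+4m\int x^{2m-1}W_x|g|^2 .
\]
Thus $(h')^2\le16m^2h\|f_x\|^2$, which together with \eqref{hardy} gives the first bound. Next,
\[
X''=\frac X{2mh}\Big(h''-\frac{2m-1}{2m}\frac{(h')^2}h\Big),
\]
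and the last term is absorbed by $8m(2m-1)\|f_x\|^2$. The second bound follows from $\int|x|^j|g|^2\le X^j$ for $j\le2m$.
\end{proof}

\section{From $H^1$ to $\cS(\R)$}\label{sec:S}

The gap of $\{\pm n^\beta\}$ that contains $x$ has length at most $C\langle x\rangle^{-b}$. Wirtinger's inequality on each gap therefore gives
\begin{equation}\label{wirt}
\|\langle x\rangle^bf\|\le C\|f'\|\qquad\text{if }f\in H^1\text{ vanishes at the points }\pm n^\beta .
\end{equation}
If in addition $f\in\cS(\R)$, we may apply this to $x^{m-1}f$, and \eqref{hardy} yields
\begin{equation}\label{wirtm}
\|\langle x\rangle^bx^{m-1}f\|\le C\|x^{m-1}f'\| .
\end{equation}
The next lemma is a form, with non-sharp constants, of the estimates in \cite[Section 5]{KNS}. It holds equally with $(\alpha,a)$ in place of $(\beta,b)$, and so do \eqref{wirt} and \eqref{wirtm}.

\begin{lemma}\label{lem:zeros}
Let $f\in H^1$ vanish at the points $\pm n^\beta$, and fix $0<b'<b$.
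\begin{itemize}
\item[(i)] If $f\in H^\theta$ for some real $\theta\ge1$, then $|x|^{b'\theta}f\in L^2$.
\item[(ii)] If $f\in\cS(\R)$, $\|f\|=1$ and $m\ge1/b'$ is an integer, then
\[
M_{b'm}(f)\le C\big(\|f^{(m)}\|^{1/m}+m^{b/(b+1)}\big)^{1/b}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $R\ge1$ and $F=(1-\chi)f$, with $\chi$ as in \eqref{cutoff}. By \eqref{wirt} and interpolation,
\[
\|F\|\le CR^{-b}\|F'\|\le CR^{-b}\|F\|^{1-1/\theta}\||D|^\theta F\|^{1/\theta}.
\]
Hence $\|f\|_{L^2(|x|\ge R)}\le(CR^{-b})^\theta\||D|^\theta F\|$. For (i), take $\chi=\chi_1(\cdot/R)$ with $\chi_1$ fixed. Then $\|F\|_{H^\theta}$ is bounded uniformly in $R$, and (i) follows.

For (ii), take $\theta=m$ and $d=\|f^{(m)}\|^{1/m}$. Since $\|f^{(j)}\|\le d^j$ for $j\le m$, we have $\|F^{(m)}\|\le(d+Cm/R)^m$. Thus, with $R_0=C(d+m^{b/(b+1)})^{1/b}$ and $C$ large, $\|f\|_{L^2(|x|\ge R)}\le(R_0/R)^{bm}$ for $R\ge R_0$. Integration in $R$ gives $\||x|^{b'm}f\|^2\le\frac b{b-b'}R_0^{2b'm}$.
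\end{proof}

From now on we fix $1<a'<a$ and $0<b'<b$ with $a'b'>1$. The following result is essentially \cite[Theorem 1.3]{JPR}; we include a short proof.

\begin{proposition}\label{prop:S}
Let $V\in L^\infty([0,1]:C_b^\infty)$ be real, and let $u\in C([0,1]:H^1)$ satisfy \eqref{SP} and \eqref{zeros} with $\alpha+\beta<1$. Then $u\in C([0,1]:\cS(\R))$.
\end{proposition}

\begin{proof}
By \eqref{GammaEE} and density, the linear map $u_0\mapsto e^{-ix^2/4}u_1$ is bounded from $L^2(\langle x\rangle^{2\theta}dx)$ to $H^\theta$ for every integer $\theta\ge0$. By interpolation the same holds for every real $\theta\ge0$. By symmetry, it also holds for the map $u_1\mapsto e^{ix^2/4}u_0$.

Since $a>1$, \eqref{wirt} gives $xu_0\in L^2$, and hence $xu_1\in L^2$. Suppose that $|x|^\theta u_1\in L^2$ for some $\theta\ge1$. Two applications of Lemma \ref{lem:zeros}(i) give first $|x|^{a'\theta}u_0\in L^2$ and then $|x|^{a'b'\theta}u_1\in L^2$. So all moments of $u_0$ and $u_1$ are finite. Then $e^{-ix^2/4}u_1$ has all its moments and all its derivatives in $L^2$, and it is a Schwartz function.
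\end{proof}

In the proofs of Theorems \ref{thm:UC} and \ref{thm:UP} we may thus assume, aiming at a contradiction, that $u$ is a normalized solution.

\section{Proof of the uncertainty principle}\label{sec:UP}

\begin{proof}[Proof of Theorem \ref{thm:UP}]
By Lemma \ref{lem:convex}, $X_m''\ge-4\sqrt m-C$ wherever $X_m\ge\sqrt m$. Hence
\[
\sup_{0\le t\le1}X_m(t)\le X_m(0)+X_m(1)+C\sqrt m=o(m).
\]
Expanding the exponential, we find $\sup_t\|e^{\mu|x|}u(t)\|<\infty$ for every $\mu$. Integration by parts gives the same bound for the $x$-derivatives of $u$. This justifies the computations below. The same expansion, applied to the hypothesis, gives
\begin{equation}\label{expmom}
\log\|e^{\mu|x|}u_0\|=o(\mu^{1/(1-\theta)}),\qquad\log\|e^{\mu|x|}u_1\|=o(\mu^{1/\theta})\qquad\text{as }\mu\to\infty .
\end{equation}

Let $\gamma\to\infty$, and apply \eqref{Appell} with $\ell=(1-t)\gamma^\theta+t\gamma^{1-\theta}$ and $\tau=t/(\ell(0)\ell)$. Then $\tau$ ranges over $[0,S]$ with $S=1/\gamma$, and $\tau(S-\tau)/S=t(1-t)/\ell^2$. The Green function $\mathsf G$ of $-d^2/d\tau^2$ on $[0,S]$ satisfies $0\le\mathsf G(\tau_0,\tau)\le\tau(S-\tau)/S$. Since $|W_y|\le C\ell^3$, we obtain, uniformly in $\tau_0$,
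\begin{equation}\label{green}
\int_0^S\mathsf G(\tau_0,\tau)\|W_y(\tau)\|_{L^\infty}d\tau\le C\int_0^1\frac{dt}{\ell}=o(1).
\end{equation}

Let $\varphi(y)$ be convex, with bounded derivatives, and set $f=e^\varphi g$ and $H=\|f\|^2$. Then $f_\tau=\mathsf Sf+\mathsf Af$, where $\mathsf S=-i(2\varphi'\partial_y+\varphi'')$ is symmetric and $\mathsf A=i(\partial_y^2+\varphi'^2+W)$ is skew-symmetric. Consequently
\[
H'=2\langle\mathsf Sf,f\rangle,\qquad H''=4\|\mathsf Sf\|^2+2\langle[\mathsf S,\mathsf A]f,f\rangle,
\]
and $[\mathsf S,\mathsf A]=-4\partial_y\varphi''\partial_y+4\varphi''\varphi'^2-\varphi''''+2\varphi'W_y$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{logconv}
(\log H)''\ge\frac2H\int\big(4\varphi''\varphi'^2-\varphi''''+2\varphi'W_y\big)|f|^2dy .
\end{equation}

First take $\varphi=\pm2\gamma y$. By \eqref{expmom}, $\log H\le o(\gamma)$ at $\tau=0$ and at $\tau=S$. Then \eqref{green} and \eqref{logconv} give
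\begin{equation}\label{conc}
\sup_{0\le\tau\le S}\int e^{4\gamma|y|}|g|^2dy\le e^{o(\gamma)} .
\end{equation}
Next take $\varphi=\gamma\log\frac{1+e^y}2$, so that $|\varphi|\le\gamma|y|$. By \eqref{conc}, $\int_{|y|>\eta}e^{2\gamma|y|}|g|^2\le e^{-2\gamma\eta+o(\gamma)}$ for each $\eta>0$. It follows that $|\log H|=o(\gamma)$ uniformly in $\tau$, and that $\int_{|y|\le1}|f|^2\ge H/2$ for large $\gamma$. Since $\varphi''\varphi'^2\ge c\gamma^3$ on $[-1,1]$, \eqref{logconv} yields
\[
(\log H)''\ge c\gamma^3-C\gamma-4\gamma\|W_y\|_{L^\infty}.
\]
We integrate this against $\mathsf G(S/2,\cdot)$, whose integral is $1/(8\gamma^2)$. By \eqref{green} we get $o(\gamma)\ge c\gamma/8$, a contradiction.
\end{proof}

\section{Proof of the unique continuation result: regularity in space}\label{sec:space}

This section follows \cite[Section 4]{JPR}, with a sharper energy estimate.

\subsection{Controlling the evolution of $\Gamma_t^mu$}
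Let $Y(t)=\|\Gamma_t^mu\|^{1/m}$, so that $Y(0)=X_m(0)$. Since $\Gamma_t$ is unitarily equivalent to $x$, we have $\|\Gamma_t^ju\|\le Y^j$ for $j\le m$. Hence \eqref{GammaEE} and \eqref{gevrey} give
\[
Y'\le2A^2\sum_{j=1}^m\Big(\frac{2Am}Y\Big)^{j-1}(j!)^{\sigma-1}.
\]
If $\sigma\ge1$, we use $j!\le m^{j-1}$ and find $Y'\le4A^2$ wherever $Y\ge4Am^\sigma$. If $\sigma<1$, then for each $\eps>0$ we find $Y'\le C_\eps$ wherever $Y\ge\eps m$. The same holds with the two times exchanged. Therefore
\begin{equation}\label{transfer}
\|\partial_x^m(e^{-ix^2/4}u_1)\|^{1/m}\le X_m(0)+r_m,\qquad\|\partial_x^m(e^{ix^2/4}u_0)\|^{1/m}\le X_m(1)+r_m,
\end{equation}
where $r_m$ is nondecreasing, $r_m=O(m^\sigma)$ if $\sigma\ge1$, and $r_m=o(m)$ if $\sigma<1$. We may assume that $r_m\ge m^{a/(a+1)}$.

\subsection{Conclusion of the proof in cases (i) and (ii)}
Let $m$ be large and $n=\lfloor a'm\rfloor$, so that $n\ge m$ and $b'n\ge m$. By Lemma \ref{lem:zeros}(ii) and \eqref{transfer},
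\[
X_n(0)\le C(X_m(1)+r_m)^{1/a},\qquad X_m(1)\le C(X_n(0)+r_n)^{1/b}.
\]
Since $ab>1$, these inequalities imply
\begin{equation}\label{apriori}
X_m(1)\le Cr_n^{1/b},\qquad X_m(0)\le C\big(r_n^{1/b}+r_n\big)^{1/a}.
\end{equation}
So far we have used only $\alpha+\beta<1$.

In cases (i) and (ii) we have $\Theta\le1$, so $b>1$ and $\Theta=1/a+1/b$. In case (i), \eqref{apriori} gives $X_m(0)=O(m^{\sigma/a})$ and $X_m(1)=O(m^{\sigma/b})$, and Theorem \ref{thm:UP} applies with any $\theta\in(\sigma/a,1-\sigma/b)$. In case (ii), it gives $X_m(0)=o(m^{1/a})$ and $X_m(1)=o(m^{1/b})$, and Theorem \ref{thm:UP} applies with $\theta=1/a$. \qed

\section{Proof of the unique continuation result: regularity in time}\label{sec:time}

We now prove case (iii). We increase $s$ slightly, keeping $s\Theta<2$, and extend $V$ by Lemma \ref{lem:ext}. Then $u$ extends to an element of $C^\infty(\R:\cS(\R))$, which is a free solution for $t\le-1$ and for $t\ge2$. Let $b_0=\min\{b,1\}$. Since $ab>1$ and $a>1$, we can fix $\kappa$ with
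\[
\max\Big\{\frac s2,\frac1{1+b_0}\Big\}<\kappa<\frac1\Theta .
\]
Throughout this section $m=2k+2$ is a large even integer, and
\[
D=\|\partial_x^mu(2)\|^{1/m},\qquad N=\max\{D,m^\kappa\},\qquad L=N^{1/a}+\frac mN\log N .
\]
As $m\to\infty$, we have
\begin{equation}\label{scales}
m^s=o(N^2),\qquad L=o(N^{b_0}),\qquad m\le LN .
\end{equation}
One may think of $N$ as a frequency, and of $L$ as the size of the region that $u_0$ occupies. Our goal is to prove that $N=O(m^\kappa)$.

\subsection{A weighted Bernstein inequality}

\begin{proposition}\label{prop:bern}
Let $J=\R$ or $J=[0,\infty)$, let $t_0\in J$, and let $K\ge1$. Let $g$ be a normalized solution on $J$ whose potential satisfies $\int_J(\|W_x\|_{L^\infty}+\|W_{xx}\|_{L^\infty})dt\le K$. Suppose that $m\ge3$, $Z>0$, $\Lambda\ge\max\{1,m/Z\}$ and
\[
M_m(g(t))\le Z+K\Lambda|t-t_0|\qquad\text{for all }t\in J .
\]
If $J=[0,\infty)$, suppose also that $\|x^jg_x(0)\|\le K\Lambda(Z+K\Lambda t_0)^j$ for $j=0$ and $j=m-1$. Then
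\[
\|x^{m-1}g_x(t_0)\|\le C\Lambda Z^{m-1},
\]
where $C$ depends only on $K$.
\end{proposition}

\begin{proof}
Let $\lambda=m/Z\le\Lambda$ and $\delta=\eps/(\lambda\Lambda)$, where $\eps\in(0,1]$ will depend only on $K$. Note that $\delta\lambda\le\eps$ and $\delta\lambda^2\le\eps$. Set
\[
w=2^{2-2m}+(x/Z)^{2m-2},\qquad Q(t)=\int w|g_x|^2 .
\]
Then $w''\ge0$, and $|w^{(j)}|\le(4\lambda)^jw$ for $j\le4$. Let $\omega$ be the even function with $\omega''=w$ and $\omega(0)=0$. For $t\in J$ with $|t-t_0|\le\delta$ we have $M_m(g(t))\le Z(1+K/m)$, and therefore
\[
\int|\omega^{(j)}||g|^2\le C\lambda^{j-2},\qquad0\le j\le4 .
\]
By \eqref{vir1} and \eqref{vir2},
\[
4Q=\frac{d^2}{dt^2}\int\omega|g|^2+\int\omega''''|g|^2-2\int\omega'W_x|g|^2 .
\]
We average this identity against a smooth bump function on $[t_0,t_0+\delta]$, integrating twice by parts in the first term. This gives a time $t_+$ in that interval with
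\[
Q(t_+)\le C\big((\lambda\delta)^{-2}+\lambda^2+(\lambda\delta)^{-1}\big)\le C\eps^{-2}\Lambda^2 .
\]
If $t_0-\delta\in J$, we find $t_-\in[t_0-\delta,t_0]$ with the same bound. Otherwise $t_0<\delta$, and $t_-=0$ satisfies that bound by hypothesis.

Now apply \eqref{vir1} and \eqref{vir2} to $G=g_x$, for which $F=-W_xg$. With $e(t)=\|W_x\|_{L^\infty}+\|W_{xx}\|_{L^\infty}$, we obtain on $[t_-,t_+]$
\[
|Q'-\mathcal J|\le Ce\sqrt Q,\qquad\mathcal J'\ge-C\lambda^4Q-Ce\big(\lambda Q+(\lambda+\lambda^2)\sqrt Q\big).
\]
A function on an interval $I$ exceeds the larger of its endpoint values by at most $|I|$ times the integral of the negative part of its second derivative. We apply this to a primitive of $\mathcal J$. For $Q^*=\max_{[t_-,t_+]}Q$ it gives
\[
Q^*\le C\eps^{-2}\Lambda^2+C\sqrt{Q^*}+C\delta\big(\delta\lambda^4Q^*+\lambda Q^*+(\lambda+\lambda^2)\sqrt{Q^*}\big)\le C\eps^{-2}\Lambda^2+C\sqrt{Q^*}+C\eps Q^* .
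\]
Choosing $\eps$ small, we conclude that $Q(t_0)\le Q^*\le C\Lambda^2$.
\end{proof}

\subsection{Decay estimates from the zeros}
The functions $u^{(j)}=\partial_t^ju$ satisfy
\begin{equation}\label{eq:uj}
(i\partial_t+\partial_x^2+V)u^{(j)}=-\sum_{l=1}^j\binom jl(\partial_t^lV)u^{(j-l)} .
\end{equation}
Since $\binom jl(l!)^s\le j^{sl}$, Lemma \ref{lem:ext} and \eqref{scales} give, for $j\le k+1$,
\begin{equation}\label{small}
\sum_{l=1}^j\binom jl\sup_t\|\partial_t^lV\|_{W^{2,\infty}}N^{-2l}\le C\sum_{l\ge1}\Big(\frac{Cm^s}{N^2}\Big)^l=o(1).
\end{equation}
Moreover $\|u^{(j)}(2)\|=\|\partial_x^{2j}u(2)\|\le N^{2j}$. The energy estimate for \eqref{eq:uj} and induction on $j$ yield the first of the following bounds, and the second then follows from \eqref{eq:uj} itself:
\begin{equation}\label{timeder}
\sup_t\|u^{(j)}\|\le2N^{2j}\quad(j\le k+1),\qquad\sup_t\|\partial_x^2u^{(j)}\|\le CN^{2j+2}\quad(j\le k).
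\end{equation}

\begin{lemma}\label{lem:speed}
For all $t\in\R$,
\begin{equation}\label{speed}
X_m'\le2D+C+2m/X_m\qquad\text{and}\qquad|X_m'|\le CN+2m/X_m .
\end{equation}
Furthermore,
\begin{align}
X_m(0)&\le C\big(N^{1/a}+m^{1/(a+1)}\big),\label{X0}\\
X_m(1)&\le C\big(N^{1/b}+m^{1/(b+1)}\big)\qquad\text{if }b\ge1,\label{X1}\\
X_m(t)&\le C(L+N|t|).\label{Xt}
\end{align}
\end{lemma}

\begin{proof}
Let $r=X_m'-2m/X_m$. By Lemma \ref{lem:convex},
\[
r'\ge2mX_m^{-2}r-2\|V_x(t)\|_{L^\infty}.
\]
Suppose that $r(t_1)>2D+2\int_\R\|V_x\|_{L^\infty}dt$ for some $t_1$. Then $X_m'\ge r\ge2D+\eta$ on $[t_1,\infty)$ for some $\eta>0$. This is impossible, because $u$ is free for $t\ge2$, so that $X_m(t)/t\to2D$ as $t\to+\infty$. This proves the first bound in \eqref{speed}. By \eqref{timeder}, $\|\partial_x^mu(-1)\|\le2N^m$, and the same argument backwards in time gives the second bound.

By \eqref{speed}, Proposition \ref{prop:bern} applies on $\R$ with $t_0=0$, $Z=X_m(0)$ and $\Lambda=N+m/Z$. Since $a\ge1$, we deduce from \eqref{wirtm} that
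\[
Z^{m-1+a}\le\||x|^{m-1+a}u_0\|\le C\|x^{m-1}\partial_xu_0\|\le C(N+m/Z)Z^{m-1}.
\]
This is \eqref{X0}, and \eqref{X1} is proved in the same way. Next, $m^{1/(a+1)}=(N^{1/a})^{a/(a+1)}(m/N)^{1/(a+1)}\le L$, so $X_m(0)\le CL$. Finally, $|X_m'|\le CN$ wherever $X_m\ge L$, and \eqref{Xt} follows.
\end{proof}

\subsection{Controlling the evolution of $\Gamma_t\partial_t^ku$}
We need an inequality of Landau--Kolmogorov type in which the constant in front of the highest derivative does not depend on the order.

\begin{lemma}\label{lem:LK}
There is an absolute constant $C_0$ such that, for $j\ge0$, $0<\delta\le T/(j+1)$ and smooth $f$,
\[
\|f^{(j)}\|_{L^2(-T,T)}\le C_0^{j+1}\delta^{-j}\|f\|_{L^2(-2T,2T)}+C_0\delta\|f^{(j+1)}\|_{L^2(-2T,2T)} .
\]
\end{lemma}

\begin{proof}
By scaling we may take $\delta=1$. Fix a Schwartz function $\psi\ge0$ with $\psi(0)>0$ and $\widehat\psi$ compactly supported, so that $\|\psi^{(i)}\|_{L^1}\le C^{i+1}$ for all $i$. Take $\chi$ as in \eqref{cutoff}, with both parameters equal to $j+1$, and let $K=\psi\chi/\int\psi\chi$. Then $K$ is supported in $[-T,T]$, and
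\[
\int K=1,\qquad\int|t|K\le C,\qquad\|K^{(j)}\|_{L^1}\le C^{j+1}.
\]
The lemma follows from the decomposition $f^{(j)}=K^{(j)}*f+(f^{(j)}-K*f^{(j)})$ and Minkowski's inequality.
\end{proof}

\begin{proposition}\label{prop:Gamma}
We have $\|\partial_x^{m-1}\Gamma_2u(2)\|\le CLN^{m-1}$.
\end{proposition}

\begin{proof}
Let $T=L/N$ and $j\le k$. By \eqref{Xt}, $\|x^{2j+2}u(t)\|\le(C_1L)^{2j+2}$ for $|t|\le2T$. Fix $B\ge1$ with $B^2\ge C_0C_1^2$. For each $x$ with $|x|\ge BL$, we apply Lemma \ref{lem:LK} to $u(x,\cdot)$ with $\delta=(BL/(|x|N))^2$. This is allowed, since $(j+1)\delta\le m/N^2\le T$. We multiply the result by $x^2$, take the $L^2$ norm in $x$, and use \eqref{timeder}:
\[
\|x^2u^{(j)}\|_{L^2(|x|\ge BL,\,|t|\le T)}\le C\sqrt T\Big[C_0^{j+1}\Big(\frac N{BL}\Big)^{2j}(C_1L)^{2j+2}+\Big(\frac{BL}N\Big)^2N^{2j+2}\Big]\le C\sqrt T\,L^2N^{2j}.
\]
On $|x|\le BL$ the same bound is immediate from \eqref{timeder}. Hence there is $t_j\in[-T,T]$ with $\|x^2u^{(j)}(t_j)\|\le CL^2N^{2j}$.

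Consider the norms
\[
\|v\|_t=\|v\|+N^{-1}\|v_x\|+L^{-1}\|\Gamma_tv\|+(LN)^{-1}\|\partial_x\Gamma_tv\| .
\]
We have
\[
\|v_x\|^2\le\|v\|\|v_{xx}\|,\qquad\|xv\|^2\le\|x^2v\|\|v\|,\qquad\|xv_x\|^2\le\|x^2v\|\|v_{xx}\|+\|v\|^2 .
\]
Together with \eqref{timeder} and $|t_j|\le L/N$, these inequalities give $\|u^{(j)}(t_j)\|_{t_j}\le CN^{2j}$.

The norms $\|\cdot\|_t$ are conserved along the free flow. Since $L,N\ge1$, they also satisfy $\|Wv\|_t\le C\|W\|_{W^{2,\infty}}\|v\|_t$ for $|t|\le2$. Let $E_j=N^{-2j}\sup_{-1\le t\le2}\|u^{(j)}(t)\|_t$. We apply Duhamel's formula from time $t_j$ and Gronwall's inequality to \eqref{eq:uj}. By \eqref{small}, this yields
\[
E_j\le C+o(1)\max_{l<j}E_l,
\]
and therefore $E_k\le C$. At $t=2$ we obtain $\|\partial_x\Gamma_2\partial_x^{2k}u(2)\|\le CLN^{2k+1}$. It remains to observe that $\partial_x^{2k+1}\Gamma_2=\partial_x\Gamma_2\partial_x^{2k}+2k\partial_x^{2k}$ and $2k\le LN$.
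\end{proof}

\subsection{Conclusion of the proof in case (iii)}
By \eqref{apriori}, we can fix $\nu>\kappa$ such that
\[
q_m:=m^{-\nu}X_m(1)\to0 .
\]
This is the only place in this section where the Gevrey regularity of $V$ in $x$ is used.

\begin{proposition}\label{prop:key}
If $m$ is large and $D\ge m^\kappa$, then $X_m(1)\ge D$ and $q_m>q_{m-2}$.
\end{proposition}

\begin{proof}
Here $N=D$. Wherever $t\ge0$ and $X_m(t)\ge L+2Nt$, \eqref{speed} gives $X_m'-2N\le C+2m/(L+2Nt)$. Hence
\begin{equation}\label{front}
X_m(t)\le2Nt+CL+Ct+\frac mN\log(1+2Nt)\le2Nt+CL(1+t),\qquad t\ge0 .
\end{equation}

Define $g$ by $u(x,t)=t^{-1/2}e^{ix^2/4t}\overline{g(x/t,1/t)}$. By \eqref{Appell} and time reversal, $g(y,\tau)$ is a normalized solution for $\tau>0$, with potential $W=\tau^{-2}V(y/\tau,1/\tau)$. This potential vanishes for $\tau\le\frac12$, and $\|W_y\|_{L^\infty}+\|W_{yy}\|_{L^\infty}\le C\langle\tau\rangle^{-3}$.

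Write $u(t)=e^{it\partial_x^2}u_+$ for $t\ge2$. For $\tau\le\frac12$ we then have
\[
\overline{g(y,\tau)}=(4\pi i)^{-1/2}\big(e^{i\tau x^2/4}u_+\big)^\wedge(y/2).
\]
So $g$ extends to $\tau=0$, and
\begin{equation}\label{g0}
\|y^mg(0)\|=(2N)^m,\qquad\|y^jg_y(0)\|=2^{j-1}\|\partial_x^j\Gamma_2u(2)\| .
\end{equation}

Let $Y(\tau)=M_m(g(\tau))=\tau X_m(1/\tau)$. Then $Y(0)=2N$. By Lemma \ref{lem:convex}, \eqref{g0} and Proposition \ref{prop:Gamma}, $|Y'(0)|\le CL$. As long as $Y\ge N$, Lemma \ref{lem:convex} and \eqref{scales} also give $Y''\ge-4m^2N^{-3}-C\ge-CL$. Since $L=o(N)$, a continuity argument shows that
\[
Y\ge2N-CL\ge N,\qquad Y'\ge-CL,\qquad Y''\ge-CL\qquad\text{on }[0,3].
\]
In particular $Z:=Y(1)=X_m(1)\ge D$, which is the first assertion.

On the other hand, \eqref{front} says that $Y(\tau)\le2N+CL(1+\tau)$. For $\tau\in[0,2]$ we have $Y(3)\ge Y(\tau)+(3-\tau)Y'(\tau)-CL$, and hence $Y'(\tau)\le CL$. Altogether,
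\[
|Z-2N|\le CL\qquad\text{and}\qquad Y(\tau)\le Z+CL|\tau-1|\quad\text{for all }\tau\ge0 .
\]
We may now apply Proposition \ref{prop:bern} on $[0,\infty)$, with $t_0=1$ and $\Lambda=L\ge m/Z$. Its hypothesis at $\tau=0$ holds by \eqref{g0} and Proposition \ref{prop:Gamma}. The function $g(y,1)=e^{iy^2/4}\overline{u_1(y)}$ vanishes at the points $\pm n^\beta$, so \eqref{wirtm} gives
\[
X_{m-2}(1)^{m-1+b_0}\le\||y|^{m-1+b_0}g(1)\|\le C\|y^{m-1}g_y(1)\|\le CLZ^{m-1}.
\]
If $q_m\le q_{m-2}$, then $X_{m-2}(1)\ge(1-2/m)^\nu Z$, and the last display yields $N^{b_0}\le Z^{b_0}\le CL$. For large $m$ this contradicts \eqref{scales}.
\end{proof}

Let $m$ be large and even. Since $0<q_n\to0$, there is a first even $n\ge m$ with $q_{n+2}\le q_n$, and it satisfies $q_m\le q_n$. By Proposition \ref{prop:key}, at the index $n+2$ we have $N=(n+2)^\kappa$. Then \eqref{Xt} gives $X_n(1)\le X_{n+2}(1)\le Cn^\kappa$. Therefore
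\[
X_m(1)\le m^\nu q_n\le Cm^\nu n^{\kappa-\nu}\le Cm^\kappa .
\]
Using Proposition \ref{prop:key} once more, we conclude that $N\le Cm^\kappa$ for all large even $m$.

By \eqref{X0}, \eqref{X1} and the monotonicity of the moments, we now have $X_m(0)=O(m^{\theta_0})$ and $X_m(1)=O(m^{\theta_1})$ along all integers $m$, where
\[
\theta_0=\max\Big\{\frac\kappa a,\frac1{a+1}\Big\}\le\frac{\bar b}{a+\bar b},\qquad
\theta_1=\max\Big\{\frac\kappa{\bar b},\frac1{\bar b+1}\Big\}<\frac a{a+\bar b}.
\]
Here we used $\kappa<1/\Theta=a\bar b/(a+\bar b)$ and $a>1$. Thus $\theta_0+\theta_1<1$, and Theorem \ref{thm:UP} gives a contradiction. This completes the proof of Theorem \ref{thm:UC}. \qed

\section{Proof of the non-uniqueness result}\label{sec:NU}

In this section $\kappa=1/\Theta>\frac12$. It suffices to construct an example with $V\in G^{\max\{1,\kappa\},2\kappa}$. We set $p=\bar a/\kappa$ and $q=\bar b/\kappa$, so that
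\begin{equation}\label{pq}
\frac1p+\frac1q=1,\qquad\frac1\kappa\le p\le\bar a+1,\qquad\frac1\kappa\le q\le\bar b+1 .
\end{equation}
We also set $\mathcal G=\cS(1/\kappa,1/\kappa)$. The construction is symmetric in the two times.

\subsection{A free solution with zeros on a half-line}

\begin{proposition}\label{prop:half}
There is a solution $\phi$ of $i\phi_t+\phi_{xx}=0$ on $\R\times[0,1]$ such that $\phi_x(\cdot,0)\in\mathcal G$, $\phi\to0$ as $x\to+\infty$, and
\[
\phi(n^\alpha,0)=\phi(n^\beta,1)=0\quad(n\ge1),\qquad|\phi-1|\le\tfrac12\quad\text{on }(-\infty,\tfrac12]\times[0,1].
\]
\end{proposition}

\begin{proof}
For $f\in\cS(\R)$, let $Uf$ be the free solution with
\[
Uf(x,0)=e^{-ix^2/4}f(x),\qquad Uf(x,1)=(4\pi i)^{-1/2}e^{ix^2/4}\widehat f(x/2).
\]
We write $\lambda$ for the points $n^\alpha$ and $\mu$ for the points $n^\beta$, where $n\ge1$.

\smallskip
\emph{Step 1: a first approximation.} Take a nonzero $f_*\in\cS(p,q)\subset\mathcal G$. After a modulation and a normalization, we may assume that $\int e^{-ix^2/4}f_*=1$. Then $\int Uf_*(x,t)\,dx=1$ for all $t$. For large $R$, the free solution
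\[
\phi^0(x,t)=\int_{x-R}^\infty Uf_*(y,t)\,dy
\]
satisfies $|\phi^0-1|\le\frac14$ for $x\le\frac12$ and $0\le t\le1$.

Define the positive weights
\[
\omega_0=|f_*|^2*e^{-\eps|x|^p}\in\cS(p,q),\qquad\omega_1=|\widehat{f_*}|^2*e^{-\eps|x|^q}\in\cS(q,p).
\]
They satisfy $\omega_0\ge ce^{-2\eps|x|^p}$ and $\omega_1\ge ce^{-2\eps|x|^q}$. There is $c_0>0$, \emph{independent of $\eps$}, such that for $x\ge0$
\[
|\phi^0(x,0)|+|\widehat{\omega_1}(x/2)|\le C_\eps e^{-c_0x^p},\qquad|\phi^0(x,1)|+|\widehat{\omega_0}(x/2)|\le C_\eps e^{-c_0x^q}.
\]
We fix $\eps=c_0/4$. Then $\sum_\lambda e^{-c_0\lambda^p}/\omega_0(\lambda)$ and $\sum_\mu e^{-c_0\mu^q}/\omega_1(\mu)$ converge. In particular $\mathcal T\phi^0\in\ell^1$, where
\[
\mathcal T\phi=\Big(\big(\phi(\lambda,0)/\omega_0(\lambda)\big)_\lambda,\ \big(\phi(\mu,1)/\omega_1(\mu)\big)_\mu\Big).
\]

\emph{Step 2: approximate interpolating functions.} Fix an integer $r>1/\alpha$, and let $B\ge12$ be a large parameter. The constants below do not depend on $\lambda$, and they do not depend on $B$ unless indicated. With $\Omega=B\lambda^{\bar a}$, $J=\lceil\lambda^p\rceil$ and $\sinc z=z^{-1}\sin z$, set
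\[
\Psi(z)=e^{-i(r+1)z}\sinc^r(z)\sinc^J(z/J),\qquad f_\lambda(x)=\omega_0(x)\Psi(\Omega(x-\lambda)),\qquad\phi_\lambda=e^{i\lambda^2/4}Uf_\lambda .
\]
Then $\Psi(z)=\int e^{i\eta z}d\nu(\eta)$ for a probability measure $\nu$ on $[-2r-2,0]$. Moreover $|\Psi|\le|z|^{-r}$ and $|\Psi|+|\Psi'|\le C\langle z\rangle^{-2}$.

If $|x-\lambda|\ge\lambda/2$, then $\Omega|x-\lambda|/J\ge B/4\ge e$ by \eqref{pq}, so the last factor of $\Psi$ is at most $e^{-\lambda^p}$ in modulus. If $|x-\lambda|\le\lambda/2$, then $\omega_0(x)\le Ce^{-c\lambda^p}$. Hence
\begin{equation}\label{L1}
\|f_\lambda\|_{L^1}\le CB^{-1}e^{-c\lambda^p}.
\end{equation}
We also have $|\widehat{f_\lambda}(\xi)|\le\int|\widehat{\omega_0}(\xi-\Omega\eta)|\,d\nu(\eta)$. This gives
\[
|\widehat{f_\lambda}(x/2)|\le Ce^{-c_0x^q}\quad(x\ge0),\qquad|\widehat{f_\lambda}(\xi)|\le Ce^{-c|\xi|^q}\quad(\xi\le-4(r+1)\Omega).
\]
For the remaining $\xi$ we use \eqref{L1} and the identity $\lambda^p=(\Omega/B)^{1/\kappa}$. We obtain $|\widehat{f_\lambda}(\xi)|\le Ce^{-c_B|\xi|^{1/\kappa}}$ on all of $\R$. Since $|f_\lambda|\le\omega_0$, every combination of the $f_\lambda$ with $\ell^1$ coefficients belongs to $\mathcal G$.

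We claim that, as $B\to\infty$, the $\ell^1$ distance from $\mathcal T\phi_\lambda$ to the unit vector indexed by $\lambda$ tends to zero, uniformly in $\lambda$. First, $\phi_\lambda(\lambda,0)=\omega_0(\lambda)$. Next, let $\lambda=n^\alpha$ and $\lambda'=n'^\alpha$ with $n'\ne n$. Since $\max\{n,n'\}\le2n|n'-n|$, the mean value theorem gives
\[
\Omega|\lambda'-\lambda|\ge\alpha Bn^{1-\alpha}|n'-n|\max\{n,n'\}^{\alpha-1}\ge cB|n'-n|^\alpha .
\]
Thus the other entries at time $0$ contribute at most $CB^{-r}$. The entries at time $1$ contribute at most
\[
C\sum_\mu\frac{\min\{B^{-1},e^{-c_0\mu^q}\}}{\omega_1(\mu)},
\]
which tends to zero by dominated convergence. This proves the claim.

We also need $\phi_\lambda$ to be small for $x\le\frac12$. The function $\Phi=\phi_\lambda(\cdot,0)$ satisfies
\[
\|\Phi\|_{L^1}\le CB^{-1},\qquad\|\Phi'\|_{L^1}\le C,\qquad\|(x-\lambda)\Phi\|_{H^1}\le CB^{-1/2}.
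\]
For $t\ge1/B$, the dispersive estimate gives $|\phi_\lambda|\le CB^{-1/2}$. For $t\le1/B$, we use the identity
\[
(x-\lambda)\phi_\lambda=e^{it\partial_x^2}\big((x-\lambda)\Phi\big)-2it\,e^{it\partial_x^2}\Phi' .
\]
By the Sobolev and dispersive estimates, its right-hand side is at most $C(B^{-1/2}+t^{1/2})$. Since $\lambda\ge1$, we conclude that
\begin{equation}\label{left}
|\phi_\lambda|\le CB^{-1/2}\qquad\text{on }(-\infty,\tfrac12]\times[0,1].
\end{equation}

\emph{Step 3: correction.} We repeat Step 2 with $(\beta,\bar b,q,p,\omega_1)$ in place of $(\alpha,\bar a,p,q,\omega_0)$, and then apply the symmetry $\phi\mapsto\overline{\phi(x,1-t)}$. This gives free solutions $\widetilde\phi_\mu$ with the corresponding properties. For large $B$, the operator
\[
(d,\widetilde d\,)\mapsto\mathcal T\Big(\sum_\lambda d_\lambda\phi_\lambda+\sum_\mu\widetilde d_\mu\widetilde\phi_\mu\Big)
\]
on $\ell^1$ is within distance $\frac12$ of the identity. So there are coefficients, of $\ell^1$ norm at most $2\|\mathcal T\phi^0\|_{\ell^1}$, such that $\phi=\phi^0+\sum d_\lambda\phi_\lambda+\sum\widetilde d_\mu\widetilde\phi_\mu$ satisfies $\mathcal T\phi=0$. This bound does not depend on $B$. By \eqref{left}, we have $|\phi-1|\le\frac12$ for $x\le\frac12$ once $B$ is large.
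\end{proof}

\subsection{Gluing with a real potential}
Let $\phi$ be as in Proposition \ref{prop:half}. Writing $\phi_x$ as a Fourier integral and integrating by parts twice, we find
\begin{equation}\label{phigev}
|\partial_x^j\partial_t^l\phi_x|\le C^{j+l+1}(j!)^\kappa(l!)^{2\kappa}\langle x\rangle^{-2}\qquad\text{on }\R\times[0,1].
\end{equation}
All derivatives of $\phi$, including $\phi$ itself, decay rapidly as $x\to+\infty$. Let $\mathcal A$ be the algebra of complex functions that satisfy \eqref{gevrey} on $[-\frac12,\infty)\times[0,1]$ with indices $(\max\{1,\kappa\},2\kappa)$. Write $\check f(x,t)=f(-x,t)$, and set
\[
\rho=|\phi|^2,\qquad\mathsf j=2\im(\overline\phi\phi_x),\qquad T=\int_x^\infty\rho\,dy .
\]
Then $T_x=-\rho$ and $T_t=\mathsf j$, and $\frac14\le\rho\le\frac94$ for $x\le\frac12$. By \eqref{phigev}, the functions $\phi$, $\rho$, $\check\rho$, $\mathsf j$, $T$ and $e^{-x}\check T$ belong to $\mathcal A$.

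We first prescribe the distribution function of the mass of the glued solution. Fix a constant $M$ with $M\ge T$ for $|x|\le\frac12$. For a new large parameter $B\ge1$, set
\[
\chi=\frac{e^{Bx}\check\rho^4}{e^{Bx}\check\rho^4+e^{-Bx}\rho^4},\qquad F=\chi\,(M-T)-\check\chi\,(M-\check T).
\]
Then $\chi+\check\chi=1$, the function $F$ is odd in $x$, and
\[
F_x=\chi\rho+\check\chi\check\rho+\chi_x(2M-T-\check T).
\]
For large $B$ we have $\chi_x>0$ on $|x|\le\frac12$, and so $F_x\ge\frac14$ there. For $x\ge-\frac12$ we can write
\[
F=M-T-\rho^4G,\qquad G=\frac{e^{-2Bx}(2M-T-\check T)}{\check\rho^4+e^{-2Bx}\rho^4},\qquad e^xG\in\mathcal A .
\]
With $H=4\rho_xG+\rho G_x$, $\widetilde H=4\rho_tG+\rho G_t$ and $P=1-\rho^2H$, this gives
\[
F_x=\rho P,\qquad-F_t=\mathsf j+\rho^3\widetilde H .
\]
As $B\to\infty$, $H\to0$ uniformly on $x\ge\frac12$. On $|x|\le\frac12$ we have $P=F_x/\rho\ge\frac19$. So we can fix $B$ such that $P\ge\frac19$ for all $x\ge-\frac12$.

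For $x\ge-\frac12$, define
\[
E=\frac{-2\rho_xH-\rho H_x+i(\mathsf jH+\rho\widetilde H)}{2P},\qquad h=-\int_x^\infty\rho E\,dy,\qquad v=\phi e^h .
\]
Then $e^xE$ and $e^xh$ belong to $\mathcal A$. By construction, $\re h=\frac12\log P$ and $P(\mathsf j+2\rho\im h_x)=\mathsf j+\rho^3\widetilde H$. In other words,
\begin{equation}\label{madelung}
|v|^2=F_x,\qquad2\im(\overline vv_x)=-F_t .
\end{equation}
Since $h_x=\phi\overline\phi E$ is divisible by $\phi$, we have $iv_t+v_{xx}+Wv=0$ with
\[
W=-\big(ih_t+h_{xx}+h_x^2+2\overline\phi\phi_xE\big),\qquad e^xW\in\mathcal A .
\]
In particular, $W$ has no singularity at the zeros of $v$.

The potential $W$ is real. Indeed, \eqref{madelung} gives
\[
-2|v|^2\im W=\partial_t|v|^2+2\partial_x\im(\overline vv_x)=0,
\]
so $W$ is real on the closure of $\{\phi\ne0\}$. In the interior of $\{\phi=0\}$, if there is any, $W=-ih_t$ and $\re h=0$.

On $|x|\le\frac12$ the function $v$ does not vanish. By \eqref{madelung}, its modulus is even there, and the $x$-derivative of its phase is odd. Hence $v$ and $W$ are even on $|x|\le\frac12$, and they extend to even functions on $\R\times[0,1]$. The equation and \eqref{madelung} then hold everywhere. Moreover $W\in G^{\max\{1,\kappa\},2\kappa}$, and $v$ satisfies \eqref{zeros}.

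\subsection{Conclusion of the proof of Theorem \ref{thm:NU}}
It only remains to create the additional zero at the origin. We set
\[
u=Fv,\qquad V=W-2F_{xx}/F .
\]
By \eqref{madelung}, $2F_xv_x=v(F_{xx}-iF_t)$. Therefore
\[
iu_t+u_{xx}=-Wu+v(iF_t+F_{xx})+2F_xv_x=-Wu+2F_{xx}v=-Vu .
\]
The function $F$ is odd and nondecreasing in $x$, with $F_x\ge\frac14$ on $|x|\le\frac12$. So $F\ge\frac18$ for $x\ge\frac12$. On $|x|\le\frac12$ we write
\[
\frac{F_{xx}}F=\frac{\int_0^1F_{xxx}(rx,t)\,dr}{\int_0^1F_x(rx,t)\,dr},
\]
where the denominator is at least $\frac14$. Hence $V$ is real and belongs to $G^{\max\{1,\kappa\},2\kappa}$. The functions $v$, $W$ and $F_{xx}=\partial_x|v|^2$ decay rapidly with all their derivatives, so $u,V\in C^\infty([0,1]:\cS(\R))$. Finally, $u$ satisfies \eqref{zeros}, vanishes at $x=0$, and is nonzero for $0<|x|\le\frac12$. \qed

\end{document}
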